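# Positive Ulrich Sheaves and Characteristic Vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanselka and Kummer proved that a sheaf with a positive hermitian form is an Ulrich sheaf if it has enough global sections. We replace the condition on sections by a numerical one and study when it can be met on surfaces. Every real fibered cover of the projective plane of geometric genus zero, of any degree and with any singularities, carries a positive Ulrich sheaf of rank one. For covers with rational singularities, existence in a given rank is a birational invariant, and in rank one we give a necessary and sufficient condition in terms of the quotient by complex conjugation. In particular, a hyperbolic surface in $\mathbb P^3$ of geometric genus zero has a definite hermitian determinantal representation, and a nonnegative ternary form whose double plane has geometric genus zero is a sum of three squares.

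## 1. Introduction

A nonnegative form need not be a sum of squares, and a hyperbolic form need not be the determinant of a definite matrix pencil. Whether such certificates exist depends on the geometry of an associated variety: the double cover $y^2=p$ in the first case and the hypersurface $h=0$ in the second. When this variety is a curve, a certificate always exists; for hyperbolic forms this is the theorem of Helton and Vinnikov [HV07]. For surfaces the picture is mixed. Nonnegative ternary quartics are sums of three squares [Hil88], and hyperbolic cubic surfaces have definite hermitian determinantal representations [BK07]. Both statements fail in the next degree [Hil88, Brä11, Kum16].

In each case one has a finite morphism $f:X\to Y$ which is *real fibered*, meaning that $f^{-1}(Y(\mathbb R))=X(\mathbb R)$, and a certificate amounts to a *positive $f$-Ulrich sheaf* [KS20, HK20]. The main theorem of Hanselka and Kummer [HK20, Thms. 8.3 and 8.5] says that a sheaf $\mathcal F$ with a positive form is $f$-Ulrich as soon as $h^0(\mathcal F)\ge \operatorname{rank}f_*\mathcal F$. To use it one has to find a positive sheaf and then produce its sections. They do this for curves and, by a study of lines, for the three types of del Pezzo surfaces with a real fibered anticanonical map to $\mathbb P^2$.

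Many more real fibered del Pezzo surfaces and conic bundles were found in [KLM21]. Hilbert's theorem had been extended to varieties of minimal degree in [BPSV19]. Recent work treats secant varieties of curves [AKP26], and proves spectrahedrality of the hyperbolicity cone for cubics in five variables [Net26] and for strictly hyperbolic forms [KN26]. Spectrahedrality is weaker than a determinantal representation of the form itself. We know of no existence theorem for positive Ulrich sheaves on surfaces beyond special families.

The main result of this article is that *every finite surjective real fibered morphism $X\to\mathbb P^2$ from an irreducible surface of geometric genus zero admits a positive hermitian Ulrich sheaf of rank one* (Theorem 7.1). There is no assumption on the degree, the singularities, the irregularity or the Kodaira dimension. If $X$ is smooth and simply connected, there are exactly
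$$2^{(b_2(X)+\deg f-2)/2}$$
such sheaves (Theorem 7.2). This formula accounts both for the $8$ representations of a smooth ternary quartic as a sum of three squares [PRSS04] and for the $16$ definite representations of a smooth hyperbolic cubic surface [BK07]. The existence theorem fails for geometric genus one, for rational threefolds, and for symmetric forms in place of hermitian ones (Remark 7.5).

We begin in Section 3 by replacing the count of sections with a condition on the Hilbert polynomial, in every dimension (Theorem 3.2). For perfect forms over $\mathbb P^n$ we also find the least number of sections that suffices (Proposition 3.3). Section 4 follows positive sheaves through birational modifications of surfaces. In Section 5 we relate positive line bundles to characteristic vectors of the intersection form of the four-manifold $M=X(\mathbb C)/\mathrm{conj}$.

Section 6 contains two results for arbitrary geometric genus. *Among surfaces with rational singularities, the existence of a positive Ulrich sheaf of given rank depends only on the field $\mathbb R(X)$, and not on $f$* (Theorem 6.4). *In rank one it is equivalent to the existence, on a smooth model, of a characteristic vector of Hodge type $(1,1)$ whose square is the signature of $M$* (Theorem 6.5). In Section 7 a theorem of Elkies [Elk95] supplies such a vector when the geometric genus is zero. There we also answer [HK20, Problem 10.12].

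Several ideas come from elsewhere. The link between definite forms and stability goes back to [KPS81, KOP82]. Combining an index inequality with Elkies' theorem is the pattern of the Seiberg–Witten proof of Donaldson's diagonalization theorem, see [Don87, Elk95]. Hodge classes on double planes were used to study sums of three squares of *rational functions* in [CT93, Ben18].

## 2. Preliminaries and notation

Varieties are reduced and projective over $\mathbb R$. Morphisms, birational maps and divisors are defined over $\mathbb R$ unless we say otherwise. Sheaves are coherent sheaves on the complexification, and $\overline{\mathcal F}$ is the conjugate of $\mathcal F$. The geometric genus $p_g$ of an irreducible surface is that of a resolution. Surfaces with rational singularities are understood to be normal. We write $e$ for the topological Euler characteristic and $\tau$ for the signature.

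Let $Y$ be smooth and irreducible with a real point. A *real fibered cover* of $Y$ is a finite surjective real fibered morphism $f:X\to Y$ with $X$ equidimensional. Every component of $X$ then has smooth real points and so is geometrically irreducible. A real fibered morphism between smooth quasi-projective varieties is unramified at real points [KS20, Thm. 2.19].

By duality for finite morphisms, a hermitian form $\mathcal F\otimes\overline{\mathcal F}\to f^!\mathcal O_Y$ is the same as an $\mathcal O_Y$-valued hermitian form on $\mathcal E=f_*\mathcal F$ for which the real sections of $f_*\mathcal O_X$ are self-adjoint, see [HK20, §§4, 7].

**Definition 2.1.** A nonzero torsion-free sheaf $\mathcal F$ with such a form is *positive* if the form on $\mathcal E$ is positive semidefinite at all real points and nondegenerate at the generic point. It is *perfect* if $\mathcal E\to\overline{\mathcal E}^\vee$ is an isomorphism, and *symmetric* if the sheaf and the form are defined over $\mathbb R$. A positive sheaf with $\mathcal E\cong\mathcal O_Y^N$ is a *positive $f$-Ulrich sheaf*.

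**Remark 2.2.** The form on a positive Ulrich sheaf is a constant positive definite matrix. Hence it is perfect, and it is the identity in a suitable basis. If $X$ is irreducible and $d=\deg f$, a positive Ulrich sheaf of rank $r$ therefore amounts to a homomorphism of $\mathbb R(Y)$-algebras
$$\theta:\mathbb R(X)\to \operatorname{Mat}_{rd}(\mathbb C(Y))$$
with hermitian values, such that $\theta(a)$ is regular on $U_{\mathbb C}$ whenever $a$ is regular on $f^{-1}(U)$.

We use two instances [HK20, Prop. 9.1, Rem. 9.2, Thm. 9.6].

1. Let $h$ be irreducible and hyperbolic with respect to $v$, with $h(v)=1$. The projection of $\mathcal V(h)$ from $v$ admits a positive Ulrich sheaf of rank $r$ if and only if $h^r$ is the determinant of a hermitian linear pencil that is positive definite at $v$.
2. Let $p$ be a nonnegative form that is not a square. The double cover $y^2=p$ admits a positive Ulrich sheaf if and only if $p$ is a sum of squares of forms. In rank one $y$ acts by a traceless hermitian $2\times2$ matrix, so this case corresponds to sums of three squares.

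**Remark 2.3.** Let $X$ be an irreducible surface in a smooth quasi-projective threefold, with resolution $\beta:Z\to X$. The inclusion $\beta_*\omega_Z\subset\omega_X$ is an equality exactly when $X$ has rational singularities [Laz04, Prop. 9.3.48]. Quartic surfaces and sextic double planes have $\omega_X\cong\mathcal O_X$. So either they have only rational double points and $p_g=1$, or they have $p_g=0$.

## 3. A numerical criterion

In this section $f:X\to Y$ is a real fibered cover, $n=\dim Y$, and degrees are taken with respect to an ample divisor $H$ on $Y$. Let $\mathcal F$ be a positive sheaf, $\mathcal E=f_*\mathcal F$ and $N=\operatorname{rank}\mathcal E$.

**Lemma 3.1.** *Every nonzero subsheaf $\mathcal G\subset\mathcal E$ has degree at most zero. If the degree is zero, then $\det\mathcal G\otimes\overline{\det\mathcal G}\cong\mathcal O_Y$. If $\mathcal F$ is perfect, then $\mathcal E$ is reflexive of degree zero.*

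*Proof.* The real points of $Y$ are Zariski dense. At a general one, $\mathcal G$ is a subbundle of $\mathcal E$ and the form is positive definite. So the determinant of the form on $\mathcal G$ is a nonzero map $\det\mathcal G\otimes\overline{\det\mathcal G}\to\mathcal O_Y$. It is defined outside codimension two and hence everywhere. Since $\mathcal G$ and $\overline{\mathcal G}$ have the same degree, its zero divisor has degree $-2\deg\mathcal G$. This gives the first two claims. The last one follows from $\mathcal E\cong\overline{\mathcal E}^\vee$. ∎

**Theorem 3.2.** *Assume that $n\ge2$ and that $Y(\mathbb C)$ is simply connected. Consider the polynomial*
$$\delta(t)=N\chi(\mathcal O_Y(tH))-\chi(\mathcal F(tf^*H)).$$

a) *We have $\delta(t)\ge0$ for $t\gg0$, and $\mathcal F$ is $f$-Ulrich if and only if $\delta=0$.*

b) *If $\mathcal E$ is reflexive, then $\mathcal F$ is $f$-Ulrich if and only if the coefficients of $t^{n-1}$ and $t^{n-2}$ in $\delta$ vanish.*

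c) *If $\mathcal F$ is perfect, then $\deg\delta\le n-2$. For $n=2$ this gives $\chi(\mathcal F)\le N\chi(\mathcal O_Y)$, with equality if and only if $\mathcal F$ is $f$-Ulrich.*

*Proof.* Write $c_1$ and $\operatorname{ch}_2$ for the classes of $\mathcal E$. By Riemann–Roch,
$$\delta(t)=-c_1H^{n-1}\frac{t^{n-1}}{(n-1)!}-\Big(\operatorname{ch}_2-\tfrac12c_1K_Y\Big)H^{n-2}\frac{t^{n-2}}{(n-2)!}+\text{lower terms}.$$
Suppose first that $\mathcal E$ is reflexive. If $\deg\mathcal E<0$, the first coefficient is positive. Otherwise Lemma 3.1 shows that $\mathcal E$ is slope semistable of degree zero and that $\overline{c_1}=-c_1$ in the Picard group. Conjugation preserves intersection numbers, so $c_1K_YH^{n-2}=0$. Bogomolov's inequality [HL10, Thm. 7.3.1] and the Hodge index theorem give
$$2N\operatorname{ch}_2H^{n-2}\le c_1^2H^{n-2}\le0.$$
Thus the second coefficient is nonnegative.

Assume that it vanishes. By [Sim92, Thm. 2], a reflexive slope semistable sheaf with $c_1H^{n-1}=\operatorname{ch}_2H^{n-2}=0$ is an iterated extension of stable vector bundles with vanishing Chern classes. Such bundles come from irreducible unitary representations of the fundamental group [MR84], so here they are all isomorphic to $\mathcal O_Y$. As $H^1(\mathcal O_Y)=0$, the sheaf $\mathcal E$ is trivial. This proves b), and a) in the reflexive case. Part c) follows using Lemma 3.1.

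In general, $\mathcal E^{\vee\vee}$ inherits a positive form, and $\delta$ is the sum of the corresponding polynomial for $\mathcal E^{\vee\vee}$ and the Hilbert polynomial of $\mathcal E^{\vee\vee}/\mathcal E$. Both are nonnegative for $t\gg0$, which gives a). ∎

For perfect forms the number of sections required in [HK20] can also be lowered. This applies to the sheaves in [HK20, Thm. 10.3] when $X$ is normal. Example 7.7 shows that both bounds below are optimal.

**Proposition 3.3.** *Let $Y=\mathbb P^n$ and let $\mathcal F$ be perfect. If $h^0(\mathcal F)\ge N-1$, or if $\mathcal F$ is symmetric and $h^0(\mathcal F)\ge N-2$, then $\mathcal F$ is $f$-Ulrich.*

*Proof.* The form on $H^0(\mathcal E)$ is positive definite, as one sees at a general real point. An orthonormal basis gives an orthogonal decomposition $\mathcal E=\mathcal O^k\oplus\mathcal E'$ with $k=h^0(\mathcal F)$. The form on $\mathcal E'$ is perfect, so $\mathcal E'$ is reflexive of degree zero. If its rank is at most one, it is trivial.

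It remains to treat symmetric $\mathcal E'$ of rank two. Choose a real generator of $\det\mathcal E'\cong\mathcal O$ of length one. This orientation defines a rotation $J$ with $J^2=-1$ where $\mathcal E'$ is locally free, and $J$ extends by reflexivity. Its eigensheaves split $\mathcal E'$ into two conjugate line bundles. Both have degree zero, so $\mathcal E'$ is trivial. ∎

For hypersurfaces, the dimension condition of [HK20, Cor. 10.10] becomes a single intersection number.

**Corollary 3.4.** *Let $n\ge2$ and let $X=\mathcal V(h)\subset\mathbb P^{n+1}$ be hyperbolic of degree $d$ and smooth in codimension two, with hyperplane class $H$. Suppose that an interlacer of $h$ cuts out $D+\overline D$ for a Weil divisor $D$ on $X_{\mathbb C}$. Then*
$$D\cdot\overline D\cdot H^{n-2}\ge1^2+2^2+\dots+(d-1)^2,$$
*with equality if and only if $\mathcal O_X(D)$ is a positive Ulrich sheaf.*

*Proof.* The sheaf $\mathcal O_X(D)$ is positive by the proofs of [HK20, Thm. 10.3, Cor. 10.10], and it is perfect because $X$ is normal. The preimage $S$ of a general real plane in $\mathbb P^n$ is a smooth surface of degree $d$ in $\mathbb P^3$. The $(n-2)$-nd difference of $\delta$ is the constant $d-\chi(\mathcal O_S(D))$. On $S$ we have $K_S=(d-4)H$ and $D+\overline D\sim(d-1)H$, so
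$$\chi(\mathcal O_S(D))=1+\binom{d-1}3+\frac32\binom d2-\frac12D\cdot\overline D=d-\frac12\Big(D\cdot\overline D-\sum_{k<d}k^2\Big).$$
Now apply Theorem 3.2. ∎

## 4. Birational modifications

Let $f:X\to\mathbb P^2$ be a real fibered cover with $X$ irreducible. We first remove the real branch points.

**Lemma 4.1.** *There is a composition $\rho:Y\to\mathbb P^2$ of blow-ups at real points such that the normalization $f_W:W\to Y$ of $Y$ in $\mathbb R(X)$ is real fibered and étale over $Y(\mathbb R)$.*

*Proof.* Let $\rho$ be any composition of blow-ups at real points. Then $f_W$ is finite and flat, and it agrees with $f$ over a dense open set. The characteristic polynomial of a real local section of $(f_W)_*\mathcal O_W$ thus has only real roots at general real points of $Y$. By continuity this holds at all real points of its domain. No local section can then take the value $i$ over a real point, so $f_W$ is real fibered.

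The surface $W$ has finitely many singular points. By [KS20, Thm. 2.19], the branch locus of $f_W$ therefore has finitely many real points. In particular it contains none of the exceptional curves of $\rho$, which are copies of $\mathbb P^1_{\mathbb R}$. By purity, it is the strict transform of the reduced branch curve $B\subset\mathbb P^2$ of the normalization of $X$.

A curve with finitely many real points is singular at each of them. So if we repeatedly blow up the real points of the strict transform of $B$, the process terminates by resolution of curve singularities. The resulting $Y$ has the required property. ∎

**Lemma 4.2.** *If there is a positive $f_W$-Ulrich sheaf of rank $r$, then there is a positive $f$-Ulrich sheaf of rank $r$. The converse holds if $X$ is normal.*

*Proof.* We show that the same homomorphism $\theta$ of Remark 2.2 serves for both morphisms. Suppose that it serves for $f_W$ and that $a$ is regular on $f^{-1}(U)$. Then $\theta(a)$ is regular on $\rho^{-1}(U)$, hence on $U$.

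Conversely, suppose that $\theta$ serves for $f$, and let $a$ be regular on $f_W^{-1}(U)$ for an open set $U\subset Y$. As $X$ is normal, $f$ and $f_W$ agree away from the exceptional curves of $\rho$. So in $U$ the entries $u_{jk}+iv_{jk}$ of $\theta(a)$ can have poles only along such a curve $C$. The function
$$\sum_{j,k}(u_{jk}^2+v_{jk}^2)=\operatorname{tr}\big(\theta(a)^2\big)=r\operatorname{tr}_{\mathbb R(X)/\mathbb R(Y)}(a^2)$$
is regular on $U$. The field $\mathbb R(C)$ is formally real, so leading terms along $C$ cannot cancel in this sum. Hence no entry has a pole. ∎

For the rest of this section, $W$ denotes any normal irreducible surface that has real points and is smooth at all of them.

**Definition 4.3.** Let $R$ be a Weil divisor on $W$ whose support has no real points. An *$R$-positive sheaf* is a nonzero reflexive sheaf $\mathcal G$ with a hermitian form $\mathcal G\otimes\overline{\mathcal G}\to\mathcal O_W(R)$ that identifies $\mathcal G$ with $\mathcal Hom(\overline{\mathcal G},\mathcal O_W(R))$ and is positive definite at every real point. Here we use that $\mathcal O_W(R)=\mathcal O_W$ near real points, as sheaves of rational functions.

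**Remark 4.4.** In the situation of Lemma 4.1, let $R$ be the ramification divisor of $f_W$. The trace identifies $\mathcal O_W(R)$ with $f_W^!\mathcal O_Y$, see [HK20, §§5, 10]. The fiber of $(f_W)_*\mathcal G$ at a real point is then the orthogonal sum of the fibers of $\mathcal G$ above it. So the $R$-positive sheaves are exactly the perfect positive sheaves for $f_W$.

**Lemma 4.5.** *Let $W$ be smooth and let $\beta:Z\to W$ be the blow-up of a real point. The $\beta^*R$-positive sheaves on $Z$ are exactly the pullbacks of the $R$-positive sheaves on $W$. Pullback preserves their Euler characteristics.*

*Proof.* Reflexive sheaves on smooth surfaces are vector bundles, so pullback preserves positivity and $\chi$. Let $\mathcal G$ be $\beta^*R$-positive. Its restriction to the exceptional curve $\mathbb P^1_{\mathbb R}$ has a perfect positive form with values in the structure sheaf. By Lemma 3.1 this restriction has degree zero and no summand of positive degree, so it is trivial. Hence $\mathcal G$ is the pullback of a vector bundle [Sch61]. The form descends because $\beta^*$ is fully faithful on vector bundles. ∎

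**Lemma 4.6.** *Let $\beta:Z\to W$ be a birational morphism from a smooth surface which is an isomorphism over a neighborhood of $W(\mathbb R)$. Put $K_W=\beta_*K_Z$, assume that $R-K_W$ is Cartier, and let*
$$R_Z=K_Z+\beta^*(R-K_W).$$

a) *For every $R_Z$-positive sheaf $\mathcal G$ there is an $R$-positive sheaf $\mathcal F$ of the same rank with $\chi(\mathcal F)\ge\chi(\mathcal G)$.*

b) *If $W$ has rational singularities, then for every $R$-positive sheaf $\mathcal F$ there is an $R_Z$-positive sheaf $\mathcal G$ of the same rank with $\chi(\mathcal G)=\chi(\mathcal F)$.*

*Proof.* The finitely many complex points over which $\beta$ is not an isomorphism form a set $S\sqcup\overline S$.

For a), take $\mathcal F=(\beta_*\mathcal G)^{\vee\vee}$. The isomorphism $\mathcal F\cong\mathcal Hom(\overline{\mathcal F},\mathcal O_W(R))$ is given outside $S\cup\overline S$, and it extends because both sides are reflexive. The sheaves $R^1\beta_*\mathcal G$ and $\mathcal F/\beta_*\mathcal G$ have finite length, so $\chi(\mathcal G)\le\chi(\beta_*\mathcal G)\le\chi(\mathcal F)$.

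For b), we use the construction of [AV85, Esn85] over $S$ and its dual over $\overline S$. On $Z_1=\beta^{-1}(W_{\mathbb C}\setminus\overline S)$ let $\mathcal G_1$ be $\beta^*\mathcal F$ modulo torsion. Locally over $W$ it is a quotient of a trivial bundle. Since $R^1\beta_*\mathcal O_Z=0$ and the fibers have dimension at most one, $R^1\beta_*\mathcal G_1=0$. The maps
$$\mathcal F\to\beta_*\mathcal G_1\to\beta_*(\mathcal G_1^{\vee\vee})$$
are isomorphisms, because $\mathcal F$ is reflexive and all three sheaves are torsion-free and agree outside $S$. It follows that the finite length sheaf $\mathcal G_1^{\vee\vee}/\mathcal G_1$ has zero direct image. So $\mathcal G_1$ is locally free and $\mathbf R\beta_*\mathcal G_1=\mathcal F$ on $W_{\mathbb C}\setminus\overline S$.

On the conjugate open set $\overline{Z_1}$ let $\mathcal G_2=\mathcal Hom(\overline{\mathcal G_1},\mathcal O_Z(R_Z))$. The form on $\mathcal F$ identifies $\mathcal G_1$ with $\mathcal G_2$ on the overlap, so they glue to a vector bundle $\mathcal G$. The form extends to a perfect pairing over $\overline{Z_1}$ by construction, and over $Z_1$ by hermitian symmetry. Thus $\mathcal G$ is $R_Z$-positive. On $W_{\mathbb C}\setminus S$, Grothendieck duality gives
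$$\mathbf R\beta_*\mathcal G_2=\mathbf R\mathcal Hom\big(\overline{\mathcal F},\omega_W(R-K_W)\big)=\mathcal F.$$
The higher $\mathcal Ext$ sheaves vanish here because a reflexive sheaf on a normal surface is Cohen–Macaulay. Hence $\chi(\mathcal G)=\chi(\mathcal F)$. ∎

## 5. The quotient by complex conjugation

In this section and the next, a *smooth surface* is irreducible and has a real point. Let $Z$ be one, let $\sigma$ be complex conjugation, and let
$$\pi:Z(\mathbb C)\to M=M_Z=Z(\mathbb C)/\sigma .$$
The involution $\sigma$ preserves the orientation and acts by $-1$ on the normal planes of $Z(\mathbb R)$. So $M$ is a closed oriented four-manifold. It has a smooth structure for which $\pi$ is a local diffeomorphism outside $Z(\mathbb R)$. For example, $M_{\mathbb P^2}=S^4$ [Kui74, Mas73].

Let $\Lambda_Z$ be the unimodular lattice $H^2(M,\mathbb Z)/\text{torsion}$. A vector $c\in\Lambda_Z$ is *characteristic* if $c\cdot x\equiv x^2\pmod 2$ for all $x\in\Lambda_Z$. The Stiefel–Whitney class $w_2(M)$ equals the second Wu class and has an integral lift [HH58]. Therefore the characteristic vectors are exactly the images of the integral lifts of $w_2(M)$. We say that a class $c$ has *type $(1,1)$* if $\pi^*c$ does.

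**Lemma 5.1.** *The lattice $\Lambda_Z$ has $p_g(Z)$ positive and $\frac12\big(h^{1,1}(Z)+e(Z(\mathbb R))-2\big)$ negative squares. Moreover, $2\tau(M)=\tau(Z(\mathbb C))-e(Z(\mathbb R))$.*

*Proof.* The map $\pi^*$ identifies $H^2(M,\mathbb R)$ with the invariant part of $H^2(Z(\mathbb C),\mathbb R)$ and doubles intersection numbers. The map $\sigma^*$ interchanges $H^{p,q}$ and $H^{q,p}$, and it negates the class of an ample divisor. By the Hodge index theorem, $\Lambda_Z$ has $p_g$ positive and $b$ negative squares, where $b$ is the dimension of the invariant part of $H^{1,1}$. The Lefschetz formula gives $e(Z(\mathbb R))=2+2b-h^{1,1}$. The last claim follows from $\tau(Z(\mathbb C))=2p_g+2-h^{1,1}$. ∎

Let $\mathcal B$ be the direct image on $M$ of the sheaf of holomorphic functions, with the involution $u^*=\overline{u\circ\sigma}$. We define subsheaves
$$\mathcal A=\{u:u^*=u\},\qquad \mathcal A^+=\{u\in\mathcal A^\times:u>0\text{ on }Z(\mathbb R)\},\qquad \mathcal U=\{u:uu^*=1\}.$$
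At a real point, $\mathcal A\subset\mathcal B$ is the inclusion $\mathbb R\{x,y\}\subset\mathbb C\{x,y\}$. Elsewhere $\mathcal A$ is locally the sheaf of holomorphic functions on one sheet of $\pi$. On stalks one sees that the sequence
$$0\to\mathbb Z\to\mathcal A\xrightarrow{\exp(2\pi i\,\cdot)}\mathcal U\to1\tag{1}$$
is exact, and that the squaring maps $\mathcal A^\times\to\mathcal A^+$ and $\mathcal U\to\mathcal U$ are surjective with kernel the constant sheaf $\{\pm1\}$. These two maps are restrictions of $u\mapsto(uu^*,u/u^*)$. Hence we obtain an exact sequence
$$1\to\{\pm1\}\to\mathcal B^\times\to\mathcal A^+\times\mathcal U\to1.\tag{2}$$
Write $\partial:H^1(M,\mathcal U)\to H^2(M,\mathbb Z)$ for the boundary map of (1), and $w:H^1(M,\mathcal A^+)\to H^2(M,\mathbb Z/2)$ for that of the squaring map. Then the boundary map of (2) is
$$(\alpha,\xi)\mapsto w(\alpha)+(\partial\xi\bmod2).$$

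Since $\pi$ is finite, GAGA gives $H^1(M,\mathcal B^\times)=\operatorname{Pic}(Z_{\mathbb C})$. If a line bundle $\mathcal L$ maps to $(\alpha,\xi)$ under (2), we put $c(\mathcal L)=\partial\xi$. Comparing (1) with the usual exponential sequence gives
$$\pi^*c(\mathcal L)=c_1(\mathcal L)-c_1(\overline{\mathcal L}).\tag{3}$$

Let $R$ be a divisor on $Z$ without real points. On the members $U_j$ of an open cover of $M$, choose meromorphic equations $r_j=r_j^*$ for $R$ that are positive at real points. The cocycle $r_k/r_j$ defines a class $[R]\in H^1(M,\mathcal A^+)$, and we put $w(R)=w([R])$. This class is additive in $R$ and compatible with pullback.

**Proposition 5.2.** *A class $c\in H^2(M,\mathbb Z)$ equals $c(\mathcal L)$ for some $R$-positive line bundle $\mathcal L$ if and only if it has type $(1,1)$ and reduces to $w(R)$ modulo $2$.*

*Proof.* Let $s_j$ be frames of a line bundle $\mathcal L$ on $\pi^{-1}(U_j)$, with $s_j=u_{jk}s_k$. An $R$-positive form is given by values $\langle s_j,s_j\rangle=a_j/r_j$ with $a_j\in\mathcal A^+(U_j)$, subject to
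$$u_{jk}u_{jk}^*=\frac{a_j}{a_k}\cdot\frac{r_k}{r_j}.$$
Such a form is algebraic by GAGA. So $\mathcal L$ has an $R$-positive form exactly when its image in $H^1(M,\mathcal A^+)$ is $[R]$.

By (2), a pair $([R],\xi)$ comes from a line bundle if and only if $\partial\xi$ reduces to $w(R)$. By (1), the image of $\partial$ is the kernel of $H^2(M,\mathbb Z)\to H^2(M,\mathcal A)$. Since $\mathcal B=\mathcal A\oplus i\mathcal A$, the group $H^2(M,\mathcal A)$ injects into $H^2(M,\mathcal B)=H^2(Z_{\mathbb C},\mathcal O)$. Thus this kernel consists of the classes of type $(1,1)$. ∎

The next statement is the reason why the real fibered morphism will drop out of the problem.

**Proposition 5.3.** *Let $g:Z\to Y$ be a real fibered morphism of smooth surfaces that is étale at the real points. Let $R_g$ be the divisor of its Jacobian determinant and $\bar g:M_Z\to M_Y$ the induced map. Then*
$$w(R_g)=w_2(M_Z)+\bar g^*w_2(M_Y).$$

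*Proof.* Let $C\subset M_Z$ be the image of the support of $R_g$. It is disjoint from $Z(\mathbb R)$. Near $Z(\mathbb R)$ the map $\bar g$ is a local homeomorphism, and we use it to pull back the smooth structure of $M_Y$. Outside $Z(\mathbb R)$ we use holomorphic charts on one sheet of $\pi$. As $g$ is real fibered, $\bar g$ is given in these charts by $g$. The two sets of charts are therefore compatible, and $d\bar g:TM_Z\to\bar g^*TM_Y$ is an orientation preserving isomorphism outside $C$.

Every class in $H_2(M_Z,\mathbb Z/2)$ is represented by a smooth map from a closed two-manifold $\Sigma$. We may assume that it meets $C$ transversally in finitely many smooth points. Let $m_1,\dots,m_k$ be the multiplicities of $R_g$ at these points. We show that both sides of the formula take the value $\sum m_j$ on $\Sigma$.

Outside $C$ the equations $r_j$ trivialize $[R_g]$. So $w(R_g)$ lifts to cohomology with supports in $C$. In a chart where $R_g$ is given by $z^m=0$, this lift is the monodromy of $\sqrt{z^m}$, which is $m$ times the Thom class of $C$. This computes the left side.

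The pullbacks of $TM_Z$ and $\bar g^*TM_Y$ to $\Sigma$ are identified by $d\bar g$ outside the $k$ points. Around the $j$-th point the identification is a loop in $\mathrm{GL}_2(\mathbb C)$ whose determinant has winding number $\pm m_j$. The map $\pi_1(\mathrm{GL}_2(\mathbb C))\to\pi_1(\mathrm{GL}_4^+(\mathbb R))$ is the reduction $\mathbb Z\to\mathbb Z/2$. Hence the values of $w_2$ of the two bundles differ by $\sum m_j$. ∎

**Definition 5.4.** A divisor $R$ on $Z$ without real points is *admissible* if $w(R)=w_2(M_Z)$.

**Lemma 5.5.** *Let $\beta:Z'\to Z$ be the blow-up of a closed point.*

a) *If the point is real, then $\bar\beta:M_{Z'}\to M_Z$ induces isomorphisms on cohomology. If $R$ is admissible, so is $\beta^*R$.*

b) *If the point is not real and $R$ is admissible, then $\beta^*R+R_\beta$ is admissible.*

*Proof.* In a), the only nontrivial fiber of $\bar\beta$ is the disc $\mathbb P^1(\mathbb C)/\sigma$. By the Vietoris–Begle theorem, $\bar\beta^*$ is an isomorphism of cohomology rings with any constant coefficients. In particular it preserves Wu classes. Part b) follows from Proposition 5.3 applied to $\beta$. ∎

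## 6. Positive Ulrich sheaves on surfaces

Let $R$ be an admissible divisor on a smooth surface $Z$. We define the *index* of an $R$-positive sheaf $\mathcal G$ of rank $r$ as
$$\operatorname{ind}(\mathcal G)=\chi(\mathcal G)-\frac r8\Big((R-K_Z)^2-e(Z(\mathbb R))\Big).\tag{4}$$
Let $\iota_r(Z)$ be the supremum of the indices of all $R$-positive sheaves of rank $r$. It is $-\infty$ if there are none.

**Lemma 6.1.** *We have*
$$\operatorname{ind}(\mathcal G)=\int_Z\operatorname{ch}(\mathcal G)\exp(-R/2)-\frac r4\,\tau(M).$$
*For a line bundle $\mathcal L$ this equals $\frac14\big(c(\mathcal L)^2-\tau(M)\big)$.*

*Proof.* Write $\operatorname{ch}(\mathcal G)\exp(-R/2)=r+v_1+v_2$ according to degree. The form gives $c_1(\mathcal G)+c_1(\overline{\mathcal G})=rR$, so $2v_1=c_1(\mathcal G)-c_1(\overline{\mathcal G})$. Hence $v_1$ is orthogonal to every divisor defined over $\mathbb R$. Riemann–Roch and the identity $8\chi(\mathcal O_Z)=K_Z^2-\tau(Z(\mathbb C))$ now give
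$$\chi(\mathcal G)=v_2+\frac r8\Big((R-K_Z)^2-\tau(Z(\mathbb C))\Big).$$
The first claim follows from Lemma 5.1. For a line bundle, (3) gives $v_2=\frac12v_1^2=\frac18(\pi^*c(\mathcal L))^2=\frac14c(\mathcal L)^2$. ∎

**Lemma 6.2.** *The number $\iota_r(Z)$ does not depend on $R$. It is the same for any two birational smooth surfaces that have admissible divisors.*

*Proof.* If $R'$ is also admissible, then $w(R'-R)=0$. By Proposition 5.2 there is an $(R'-R)$-positive line bundle $\mathcal L$ with $c(\mathcal L)=0$. By (3) it satisfies $2c_1(\mathcal L)=R'-R$. Tensoring with $\mathcal L$ is a bijection from $R$-positive to $R'$-positive sheaves, and it preserves the index by Lemma 6.1.

Two birational smooth surfaces are dominated by a third that arises from each by blowing up closed points. So it suffices to treat one blow-up $\beta:Z'\to Z$, with the admissible divisor $R'$ of Lemma 5.5. If the point is real, then $(R-K_Z)^2$ and $e(Z(\mathbb R))$ both drop by one, and the claim follows from (4) and Lemma 4.5. Otherwise $R'-K_{Z'}=\beta^*(R-K_Z)$ and both numbers are unchanged. The claim then follows from the two parts of Lemma 4.6. ∎

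Now let $f:X\to\mathbb P^2$ be a real fibered cover of degree $d$ with $X$ irreducible. Choose $f_W:W\to Y$ as in Lemma 4.1, let $Z\to W$ be the minimal resolution, and let $g:Z\to Y$ be the composition. The morphism $g$ is real fibered and étale at real points. By Lemma 5.5 a), $M_Y$ has the cohomology of $S^4$. So $R_g$ is admissible by Proposition 5.3.

**Proposition 6.3.** *In this situation $\iota_r(Z)\le0$. If $\iota_r(Z)=0$, then there is a positive $f$-Ulrich sheaf of rank $r$. The converse holds if $X$ has rational singularities.*

*Proof.* Suppose that $Y$ is obtained by $m$ blow-ups. Then $K_Y^2=9-m$ and $e(Y(\mathbb R))=1-m$. We have $R_g-K_Z=-g^*K_Y$, and $Z(\mathbb R)\to Y(\mathbb R)$ is a covering of degree $d$. Hence (4) becomes
$$\operatorname{ind}(\mathcal G)=\chi(\mathcal G)-rd.\tag{5}$$
In particular the index is an integer, so a finite supremum is attained.

The ramification divisor $R$ of $f_W$ satisfies $R-K_W=-f_W^*K_Y$. Thus Lemma 4.6 applies with $R_Z=R_g$. Given an $R_g$-positive sheaf $\mathcal G$ of rank $r$, it yields an $R$-positive sheaf $\mathcal F$ on $W$ of rank $r$. By Remark 4.4 and Theorem 3.2 c),
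$$\chi(\mathcal G)\le\chi(\mathcal F)\le rd\,\chi(\mathcal O_Y)=rd.$$
So $\operatorname{ind}(\mathcal G)\le0$. If equality holds, then $\mathcal F$ is $f_W$-Ulrich, and Lemma 4.2 gives a positive $f$-Ulrich sheaf of rank $r$.

Conversely, suppose that $X$ has rational singularities and carries such a sheaf. By Lemma 4.2 there is an $R$-positive sheaf on $W$ of rank $r$ with $\chi=rd$. The normal surface $W$ maps birationally onto $X$, so it also has rational singularities [Lip69, Prop. 1.2]. Lemma 4.6 b) now gives a sheaf of index zero on $Z$. ∎

**Theorem 6.4.** *Let $f:X\to\mathbb P^2$ and $f':X'\to\mathbb P^2$ be real fibered covers by irreducible surfaces that are birational over $\mathbb R$. Assume that $X$ has rational singularities. If there is a positive $f$-Ulrich sheaf of rank $r$, then there is a positive $f'$-Ulrich sheaf of rank $r$.*

*Proof.* Let $Z$ and $Z'$ be the smooth surfaces constructed above from $f$ and $f'$. Proposition 6.3 gives $\iota_r(Z)=0$. Then $\iota_r(Z')=0$ by Lemma 6.2, and we apply Proposition 6.3 to $f'$. ∎

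No compatibility between $f$, $f'$ and the birational map is assumed, and the two degrees may differ.

**Theorem 6.5.** *Let $f:X\to\mathbb P^2$ be a real fibered cover with $X$ irreducible, and let $Z$ be any smooth surface birational to $X$. Every characteristic vector $c\in\Lambda_Z$ of type $(1,1)$ satisfies*
$$c^2\le\tau(M_Z).$$
*If equality holds for some such $c$, then there is a positive $f$-Ulrich sheaf of rank one. The converse holds if $X$ has rational singularities.*

*Proof.* Let $s(Z)$ be the supremum of $c^2-\tau(M_Z)$ over these vectors. By Lemma 5.5 a), it does not change when we blow up a real point. Blowing up a nonreal point replaces $M_Z$ by $M_Z\#\overline{\mathbb{CP}}{}^2$. This adds to the lattice an orthogonal summand $\mathbb Z\varepsilon$ with $\varepsilon^2=-1$, where $\pi^*\varepsilon$ is the difference of the two exceptional curves. The new characteristic vectors are $c+k\varepsilon$ with $k$ odd, and the quantity in question changes by $1-k^2$. Hence $s(Z)$ is a birational invariant.

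We may therefore take $Z$ as in Proposition 6.3. Then $s(Z)=4\iota_1(Z)$ by Proposition 5.2 and Lemma 6.1, and the theorem follows. ∎

Theorem 6.4 can turn one kind of certificate into the other.

**Corollary 6.6.** *Let $h=ax_0^2+2bx_0+c$ be a quartic form with $a,b,c\in\mathbb R[x_1,x_2,x_3]$, hyperbolic with respect to $v$ and with $h(v)=1$. Assume that $\mathcal V(h)$ has only rational double points and that $(1,0,0,0)$ lies in the closed hyperbolicity cone. Then $h$ has a definite hermitian determinantal representation if and only if $p=b^2-ac$ is a sum of three squares. Some power of $h$ has one if and only if $p$ is a sum of squares.*

*Proof.* For real $x_1,x_2,x_3$, the polynomial $h$ in $x_0$ is a limit of polynomials with only real roots. So $p\ge0$. The substitution $y=ax_0+b$ makes $\mathcal V(h)$ birational to the double plane $y^2=p$. The latter has $p_g=1$, so it has rational singularities by Remark 2.3. Now apply Theorem 6.4 in both directions and use Remark 2.2. ∎

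## 7. Surfaces of geometric genus zero

Elkies [Elk95] proved that a positive definite unimodular lattice of rank $b$ without characteristic vectors of square less than $b$ is isomorphic to $\mathbb Z^b$. This is the last ingredient of our main result.

**Theorem 7.1.** *Let $f:X\to\mathbb P^2$ be a real fibered cover, where $X$ is irreducible of geometric genus zero. Then there is a positive $f$-Ulrich sheaf of rank one.*

*Proof.* Let $Z$ be a resolution of $X$ and let $b$ be the rank of $\Lambda_Z$. By Lemma 5.1 this lattice is negative definite, so $\tau(M_Z)=-b$. Since $p_g=0$, every class has type $(1,1)$. The inequality in Theorem 6.5 thus says that $-c^2\ge b$ for all characteristic vectors $c$. By Elkies' theorem, $\Lambda_Z$ has an orthogonal basis $\varepsilon_1,\dots,\varepsilon_b$ with $\varepsilon_j^2=-1$. The vector $\varepsilon_1+\dots+\varepsilon_b$ is characteristic of square $-b$, and Theorem 6.5 gives the desired sheaf. ∎

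On a smooth surface we can list all of these sheaves.

**Theorem 7.2.** *In the situation of Theorem 7.1, assume that $X$ is smooth and put $b=\frac12\big(b_2(X(\mathbb C))+\deg f-2\big)$. The positive $f$-Ulrich line bundles form exactly $2^b$ cosets in $\operatorname{Pic}(X_{\mathbb C})$ of a subgroup isomorphic to $H^1(M_X,U(1))$. If $H_1(X(\mathbb C),\mathbb Z)=0$, there are exactly $2^b$ of them.*

*Proof.* We can take $Y=\mathbb P^2$ and $Z=W=X$. Then $e(X(\mathbb R))=\deg f$, so $\Lambda_X$ has rank $b$ by Lemma 5.1. Let $R$ be the ramification divisor. By Theorem 3.2 c), (5) and Lemma 6.1, an $R$-positive line bundle $\mathcal L$ is Ulrich exactly when $c(\mathcal L)^2=-b$. This means that the image of $c(\mathcal L)$ in $\Lambda_X$ is one of the $2^b$ vectors $\sum\pm\varepsilon_j$. All of them occur by Proposition 5.2.

The map $\mathcal B^\times\to\mathcal A^+$, $u\mapsto uu^*$, has kernel $\mathcal U$ and is surjective, also on global sections. Hence $H^1(M,\mathcal U)$ injects into $\operatorname{Pic}(X_{\mathbb C})$, and the $R$-positive line bundles form one coset of it. Twisting by $\xi\in H^1(M,\mathcal U)$ changes $c(\mathcal L)$ by $2\partial\xi$. So the bundles with a given image in $\Lambda_X$ form a coset of the kernel $T$ of $H^1(M,\mathcal U)\to\Lambda_X$.

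By (1), $T$ is an extension of the torsion subgroup of $H^2(M,\mathbb Z)$ by $H^1(M,\mathcal A)/H^1(M,\mathbb Z)$. Taking invariants in the isomorphism $H^1(X(\mathbb C),\mathbb R)\cong H^1(X_{\mathbb C},\mathcal O)$ gives $H^1(M,\mathbb R)\cong H^1(M,\mathcal A)$. Comparing (1) with $0\to\mathbb Z\to\mathbb R\to U(1)\to1$ now shows that $T\cong H^1(M,U(1))$. Finally, $\pi$ is surjective on fundamental groups because $\sigma$ has a fixed point. This gives the last claim. ∎

We now translate Theorem 7.1 into statements about polynomials.

**Corollary 7.3.** *Let $h\in\mathbb R[x_0,\dots,x_3]_d$ be hyperbolic with respect to $v$, with $h(v)=1$. If all irreducible components of $\mathcal V(h)$ have geometric genus zero, then $h$ is the determinant of a hermitian linear $d\times d$ pencil that is positive definite at $v$. This applies in particular in the following cases:*

1. *$h$ vanishes to order at least $d-2$ along a line, or to order at least $d-1$ at a point;*
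2. *$d=4$, unless $\mathcal V(h)$ is a normal quartic surface with at most rational double points.*

*Proof.* Apply Theorem 7.1 and Remark 2.2 to each irreducible factor of $h$ and form a block diagonal matrix. In case (1) each factor satisfies the corresponding condition for its own degree. Projection from the line or the point then shows that it defines a uniruled surface. Case (2) follows from Remark 2.3, since surfaces of degree at most three have $p_g=0$. ∎

**Corollary 7.4.** *Let $p$ be a nonnegative ternary form that is not a square. If the surface $y^2=p$ has geometric genus zero, then $p$ is a sum of three squares of forms.*

*Proof.* Combine Theorem 7.1 and Remark 2.2. ∎

**Remark 7.5.** The hypotheses of our theorems cannot simply be dropped.

a) Theorem 7.1 fails for $p_g=1$, even if all ranks are allowed. An example is the double plane of a nonnegative sextic $p$ that is not a sum of squares [Hil88].

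b) For such $p$ there is a form $q\neq0$ for which $q^2p$ is a sum of squares, by the solution of Hilbert's 17th problem. The surfaces $y^2=q^2p$ and $y^2=p$ are birational. So Theorem 6.4 needs an assumption on the singularities of $X$.

c) One cannot ask for a symmetric sheaf of rank one in Theorem 7.1. If $X$ is smooth and $\deg f\ge2$, then $b>0$. By (3), no positive Ulrich line bundle is then isomorphic to its conjugate.

d) Theorems 6.4 and 7.1 both fail in dimension three. Let $h$ be a quartic in $x_0,\dots,x_3$, hyperbolic with respect to $v$, no power of which has a definite determinantal representation [Brä11, Kum16]. It is irreducible by Corollary 7.3. The form $h+x_4\mathrm D_vh$ is hyperbolic with respect to $(v,0)$, since $u+su'$ has only real roots whenever $u\in\mathbb R[t]$ does and $s\in\mathbb R$. It is irreducible and linear in $x_4$, so it defines a threefold birational to $\mathbb P^3$. Setting $x_4=0$ shows that the projection from $(v,0)$ admits no positive Ulrich sheaf.

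For $p_g>0$ and rank at least two, we have shown that existence is a birational invariant among surfaces with rational singularities, but we have not decided when it holds. We end with two examples.

**Example 7.6.** The double plane of a smooth nonnegative ternary quartic has $b_2=8$ and $\deg f=2$. So it carries $16$ positive Ulrich line bundles. By Remark 2.2 they correspond to the representations as a sum of three squares modulo $SO(3)$. The three quadrics in such a representation are linearly independent, so we get the $8$ classes modulo $O(3)$ of [PRSS04].

A smooth hyperbolic cubic surface has $b_2=7$ and $\deg f=3$. This gives the $16$ definite representations of [BK07, Thm. 6.4].

By [KLM21], the del Pezzo surfaces of real Picard rank one and of degrees two and one are hyperbolic when embedded by $-2K$ and $-3K$ respectively. These cases are not covered by [HK20]. They have $b_2=\deg f=8$ and $b_2=\deg f=9$, so they carry exactly $128$ and $256$ positive Ulrich line bundles.

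**Example 7.7.** Let $X=\mathcal V(h)$ be a smooth cubic surface that is hyperbolic with respect to $v$. Let $f$ be the projection from $v$ and $R$ its ramification divisor. By Proposition 5.2 there is an $R$-positive line bundle $\mathcal L$ with $c(\mathcal L)=3\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4$. Its index is $-2$, so $\chi(\mathcal L)=1$ by (5), and $\mathcal L$ is not Ulrich. The space $H^2(\mathcal L)$ is dual to $H^0(\overline{f_*\mathcal L}(-3))$, which vanishes by Lemma 3.1. Hence $h^0(\mathcal L)\ge1$, and Proposition 3.3 forces $h^0(\mathcal L)=1=N-2$. So the first bound in that proposition is optimal.

Write $f_*\mathcal L=\mathcal O\oplus\mathcal E'$ as an orthogonal sum. The bundle $\mathcal E'$ has rank two, degree zero and no sections, so it is stable. Its traceless self-adjoint endomorphisms, with the form $\operatorname{tr}(ab)$, make up a perfect positive symmetric bundle of rank three on $\mathbb P^2$ without sections. Taking the identity of $\mathbb P^2$ as the cover, we see that the second bound is optimal too.

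Finally, let $s\ne0$ be a section of $\mathcal L$ with divisor $D$. Then $\langle s,s\rangle=g/\mathrm D_vh$ for a real quadratic form $g$ that cuts out $D+\overline D$. This function is nonnegative on $X(\mathbb R)$. So $g/h$ has nonnegative residues on every general real line in direction $v$, and $g$ interlaces $h$. Thus every smooth hyperbolic cubic surface has an interlacer with divisor $D+\overline D$ and $h^0(\mathcal O_X(D))<\deg X$. This answers [HK20, Problem 10.12].

## References

[AKP26] D. Agostini, M. Kummer, J. Park, *Ulrich sheaves and determinantal representations for higher secant varieties of curves*, arXiv:2607.22247.

[AV85] M. Artin, J.-L. Verdier, *Reflexive modules over rational double points*, Math. Ann. 270 (1985).

[Ben18] O. Benoist, *Sums of three squares and Noether–Lefschetz loci*, Compos. Math. 154 (2018).

[BK07] A. Buckley, T. Košir, *Determinantal representations of smooth cubic surfaces*, Geom. Dedicata 125 (2007).

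[BPSV19] G. Blekherman, D. Plaumann, R. Sinn, C. Vinzant, *Low-rank sum-of-squares representations on varieties of minimal degree*, Int. Math. Res. Not. (2019).

[Brä11] P. Brändén, *Obstructions to determinantal representability*, Adv. Math. 226 (2011).

[CT93] J.-L. Colliot-Thélène, *The Noether–Lefschetz theorem and sums of 4 squares in the rational function field $\mathbb R(x,y)$*, Compositio Math. 86 (1993).

[Don87] S. K. Donaldson, *The orientation of Yang–Mills moduli spaces and 4-manifold topology*, J. Differential Geom. 26 (1987).

[Elk95] N. D. Elkies, *A characterization of the $\mathbb Z^n$ lattice*, Math. Res. Lett. 2 (1995).

[Esn85] H. Esnault, *Reflexive modules on quotient surface singularities*, J. Reine Angew. Math. 362 (1985).

[HH58] F. Hirzebruch, H. Hopf, *Felder von Flächenelementen in 4-dimensionalen Mannigfaltigkeiten*, Math. Ann. 136 (1958).

[Hil88] D. Hilbert, *Über die Darstellung definiter Formen als Summe von Formenquadraten*, Math. Ann. 32 (1888).

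[HK20] C. Hanselka, M. Kummer, *Positive Ulrich sheaves*, arXiv:2008.00201. Numbering refers to the version of August 2020.

[HL10] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge Univ. Press, 2010.

[HV07] J. W. Helton, V. Vinnikov, *Linear matrix inequality representation of sets*, Comm. Pure Appl. Math. 60 (2007).

[KLM21] M. Kummer, C. Le Texier, M. Manzaroli, *Real-fibered morphisms of del Pezzo surfaces and conic bundles*, arXiv:2101.08703.

[KN26] M. Kummer, T. Netzer, *The generalized Lax conjecture for strictly hyperbolic polynomials*, arXiv:2609.24542.

[KOP82] M.-A. Knus, M. Ojanguren, R. Parimala, *Positive definite quadratic bundles over the plane*, Comment. Math. Helv. 57 (1982).

[KPS81] M.-A. Knus, R. Parimala, R. Sridharan, *Non-free projective modules over $\mathbb H[X,Y]$ and stable bundles over $\mathbb P_2(\mathbb C)$*, Invent. Math. 65 (1981).

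[KS20] M. Kummer, E. Shamovich, *Real fibered morphisms and Ulrich sheaves*, J. Algebraic Geom. 29 (2020).

[Kui74] N. H. Kuiper, *The quotient space of $\mathbb{CP}(2)$ by complex conjugation is the 4-sphere*, Math. Ann. 208 (1974).

[Kum16] M. Kummer, *A note on the hyperbolicity cone of the specialized Vámos polynomial*, Acta Appl. Math. 144 (2016).

[Laz04] R. Lazarsfeld, *Positivity in algebraic geometry II*, Springer, 2004.

[Lip69] J. Lipman, *Rational singularities, with applications to algebraic surfaces and unique factorization*, Publ. Math. IHÉS 36 (1969).

[Mas73] W. S. Massey, *The quotient space of the complex projective plane under conjugation is a 4-sphere*, Geom. Dedicata 2 (1973).

[MR84] V. B. Mehta, A. Ramanathan, *Restriction of stable sheaves and representations of the fundamental group*, Invent. Math. 77 (1984).

[Net26] T. Netzer, *Clifford realizations of hyperbolic cubics*, arXiv:2609.12957.

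[PRSS04] V. Powers, B. Reznick, C. Scheiderer, F. Sottile, *A new approach to Hilbert's theorem on ternary quartics*, C. R. Math. Acad. Sci. Paris 339 (2004).

[Sch61] R. L. E. Schwarzenberger, *Vector bundles on algebraic surfaces*, Proc. London Math. Soc. (3) 11 (1961).

[Sim92] C. T. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992).
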